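\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\proto}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$}}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Acy}{\mathsf{Acy}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Str}{\mathbf{Str}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Alg}{\text{-}\mathbf{Alg}}
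\newcommand{\Span}{\mathbb{S}\mathsf{pan}}
\newcommand{\Prof}{\mathbb{P}\mathsf{rof}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\colim}{colim}

\title{Acyclic monads:\\ The doctrines presented by cartesian double theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawvere theories present exactly the finitary monads on sets. We prove the
corresponding theorem for the cartesian double theories of Lambert and
Patterson. Call a 2-monad on $\Cat$ \emph{acyclic} if it preserves
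bijective-on-objects functors and is the left Kan extension of its restriction
to the free categories on finite directed acyclic graphs. We show that a 2-monad
is induced by a cartesian double theory if and only if it is acyclic, and that
the same holds for 2-monads on many-sorted systems of categories and
profunctors. The algebras of an acyclic 2-monad are exactly the models of a
cartesian \emph{virtual} double theory, with the same strict, pseudo, and lax
morphisms. This yields a characterization of the 2-categories of models of
virtual theories. The acyclic 2-monads properly contain the strongly finitary
ones, as well as those coming from finitary lax double monads on spans. Finally,
we show that categories with finite limits are not the models of any cartesian
double theory, even up to biequivalence. Among all doctrines of finite limits,
only doctrines of products can be presented in this way.
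\end{abstract}

\tableofcontents

\section{Introduction}

A class of algebraic structures can be described by a Lawvere theory, which
records its operations, or by a monad, which records its free structures. By the
theorem of Lawvere and Linton \cite{lawvere,linton}, the monads on $\Set$ that
arise from theories are exactly the finitary ones. This theorem fixes the reach
of the formalism. To learn whether a monad can be axiomatized by a Lawvere
theory, one need not search for axioms. It is enough to inspect its underlying
functor.

For doctrines, or kinds of structured category, the monadic description is
supplied by 2-monads on $\Cat$ \cite{bkp}. Lambert and Patterson \cite{lp} have
proposed a counterpart on the side of theories. Their \emph{cartesian double
theories} are small strict double categories with finite products, interpreted
by product-preserving lax functors into the double category $\Span$ of sets and
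spans. Monoidal categories, multicategories, and categories with finite products
all arise in this way. The reach of this formalism, however, has been known
mainly through examples. In their concluding section, Lambert and Patterson ask
how double theories are related to double monads and to 2-monads on $\Cat$. They
also suggest that theories ought to be virtual double categories, and they
express doubt that finite limits can be captured. In this paper we prove a
Lawvere--Linton theorem for double theories and take up each of these points.

An object of a double theory determines a forgetful 2-functor from models to
categories, and hence a 2-monad on $\Cat$. Our main result
(Theorem~\ref{thm:main} and Corollary~\ref{cor:kan}) is that a 2-monad $T$
arises in this way if and only if
\begin{enumerate}[(i),noitemsep]
\item $T$ preserves bijective-on-objects functors, and
\item $T$ is the left Kan extension of its restriction to the free categories on
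  finite directed \emph{acyclic} graphs.
\end{enumerate}
We call such 2-monads \emph{acyclic}. The first condition says that new objects
are built from objects alone. The second says that no operation or equation
needs its input to contain a directed cycle. The acyclic 2-monads lie strictly
between the strongly finitary 2-monads, whose arities are finite sets, and the
finitary 2-monads satisfying (i). Groupoids, preorders, and preadditive
categories have acyclic 2-monads that are not strongly finitary. The categories
whose endomorphisms are all identities have a finitary 2-monad that satisfies
(i), but that is induced by no double theory.

A double theory can have many objects and proarrows, and we prove the theorem in
the matching generality. The 2-category $\Cat$ is replaced by the 2-category of
\emph{structures} for a signature, a structure being a family of categories and
profunctors, and graphs are replaced by directed hypergraphs. The models of any
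theory are 2-monadic over the structures for a suitable signature, so the
many-sorted theorem speaks about all double theories.

The theorem also explains what is gained by making theories virtual. Virtual
theories induce no additional 2-monads. What they remove is the need for a sort
for every composite of proarrows. For each acyclic $T$ we construct a virtual
theory whose models are precisely the $T$-algebras, and a genuine theory in
which the $T$-algebras form the coreflective 2-category of those models that
preserve composites of profunctors. Consequently, a 2-category consists of the
models of a cartesian virtual double theory if and only if it consists of the
algebras of an acyclic 2-monad (Corollary~\ref{cor:recognition}). The
correspondence respects pseudo and lax morphisms (Proposition~\ref{prop:weak}).
It also shows that every finitary lax double monad on $\Span$ yields a 2-monad
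induced by a double theory (Corollary~\ref{cor:double-monads}).

Both halves of the proof compare two shapes of input. A lax functor operates on
\emph{chains} of elements, whereas a 2-monad operates on arbitrary diagrams. In
Section~\ref{sec:necessity}, we show that composable elements of a colimit of
models can be spliced together without creating a cycle, which forces the
2-monad of a theory to be acyclic. In Section~\ref{sec:sufficiency}, we turn an
operation on an acyclic diagram into an operation on chains by scheduling the
edges of the diagram one after another. The main work is a coherence theorem
stating that, in any lax model, the result depends neither on the schedule nor
on the diagram used to express the operation.

The failure of condition (i) shows that the 2-monad for finite limits is not
induced by a double theory. This leaves open the possibility that categories
with finite limits are encoded in some indirect way. In
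Section~\ref{sec:limits}, we exclude that possibility by means of a property
invariant under biequivalence. For a set $\Phi$ of finite categories, the
categories with limits of shapes in $\Phi$ are the models of a double theory
exactly when these limits reduce to products (Theorem~\ref{thm:limits}).

The closest earlier result concerns theories with only identity proarrows. These
are finite product 2-theories, which correspond to the strongly finitary
2-monads of Kelly and Lack \cite{kl}; see also Bourke's thesis \cite{bourke}.
General correspondences between monads and theories relative to a class of
arities are due to Berger, Melli\`es, and Weber \cite{bmw} and to Bourke and
Garner \cite{bg}. Their theories are ordinary or enriched categories built on
the chosen arities. Here the notion of theory is given in advance, and the
problem is to find the arities. Our construction uses proarrows indexed by spans
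of finite sets, an idea of Par\'e developed by Patterson \cite{patterson}, and
paths of such proarrows, as in the work of Dawson, Par\'e, and Pronk \cite{dpp}.
The independence of schedules is similar in spirit to the invariance of
progressive string diagrams under deformation, due to Joyal and Street
\cite{js}. Cartesian structure on virtual double categories has been studied by
Nasu \cite{nasu}, and local presentability of categories of models was proved by
Carlson and Patterson \cite{cp}.

\paragraph{Background}
We assume familiarity with 2-monads \cite{bkp}, virtual double categories and
their units \cite{cs}, and the elementary theory of locally presentable
categories \cite{ar}. All that we need about models of double theories is
recalled in Section~\ref{sec:theories}.

\paragraph{Conventions}
Composites of morphisms within a model, and their actions on elements of
profunctors, are written in diagrammatic order as $u\cdot v$. Proarrows are
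composed in diagrammatic order as $m\odot n$. All other composites are in
applicative order. For a 2-monad $T$, we write $T\Alg$ for the 2-category of
strict algebras and strict morphisms. A 2-functor is \emph{2-monadic} if it has
a left 2-adjoint and its comparison 2-functor is a 2-equivalence. Kan extensions
are taken in the unenriched sense.

\section{Double theories and models}\label{sec:theories}

It is convenient to treat genuine and virtual theories together and to describe
their models in terms of elements. In a virtual double category, a multicell
$\alpha\colon(m_1,\dots,m_n)\to m$ has a composable sequence of $n\ge0$
proarrows as its domain, a single proarrow as its codomain, and two arrows as
its left and right \define{sides}.

\begin{definition}[Cartesian virtual double theory]
A \define{cartesian virtual double theory} is a small virtual double category
$\WW$ with units $\id_x$ and with chosen finite products in the following sense.
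\begin{itemize}[noitemsep]
\item The category $\WW_0$ of objects and arrows has finite products.
\item Each finite family of proarrows $m_i\colon x_i\proto y_i$ has a product
  $\prod m_i\colon\prod x_i\proto\prod y_i$, with projection cells whose sides
  are projections. Multicells into $\prod m_i$ correspond bijectively to
  families of multicells into the $m_i$ with a common domain.
\item The canonical cell $\id_{\prod x_i}\to\prod\id_{x_i}$ is invertible.
\end{itemize}
A \define{model} of $\WW$ is a functor of virtual double categories
$F\colon\WW\to\Span$ that preserves finite products of objects and of proarrows.
\end{definition}

A cartesian double theory in the sense of \cite[\S6]{lp} is a special case, with
multicells being cells out of composites. Its models in the two senses agree,
because virtual double functors between double categories are the same as lax
functors \cite[Example 3.5]{cs}. We call such theories \define{genuine} when a
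contrast is needed.

Explicitly, a model $F$ has a set $Fx$ of \define{objects} for each $x$, and a
set $Fm$ of \define{elements} for each $m\colon x\proto y$. Each element has a
source in $Fx$ and a target in $Fy$, its \define{endpoints}. We write
$F(m_1,\dots,m_n)$ for the set of composable tuples of elements, to be read as
$Fx$ when the sequence is empty. Each arrow $f$ gives a function $Ff$, and each
multicell $\alpha$ gives a function $F\alpha\colon F(m_1,\dots,m_n)\to Fm$,
compatibly with endpoints, identities, and composition.

The universal property of units makes $Fx$ a category with morphisms $F\id_x$,
each $Ff$ a functor, and each $Fm$ a profunctor; compare \cite[\S2]{lp}. It also
implies that multicells are equivariant. That is, if $\alpha$ has sides $f$ and
$g$ and if $\mu_0,\dots,\mu_n$ are morphisms with
$u_i\cdot\mu_i=\mu_{i-1}\cdot u_i'$ for all $i$, then
\begin{equation}\label{eq:equivariance}
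F\alpha(u_1,\dots,u_n)\cdot Fg(\mu_n)=Ff(\mu_0)\cdot F\alpha(u'_1,\dots,u'_n).
\end{equation}
In particular, the laxators of a model of a genuine theory induce maps
$Fm\odot Fn\to F(m\odot n)$ out of the composite of profunctors. The model is
\define{pseudo in $\Prof$} if these maps are invertible.

\begin{definition}[Maps of models]\label{def:maps}
A \define{lax map} $\phi\colon F\to F'$ consists of functions $Fx\to F'x$ and
$Fm\to F'm$ preserving endpoints, all denoted $\phi$, and comparison morphisms
$\phi_f(a)\colon F'f(\phi a)\to\phi(Ff\,a)$ for all $f\colon x\to y$ and
$a\in Fx$. The following axioms are required.
\begin{itemize}
\item The comparisons at identities and at the chosen projections are
  identities, and $\phi_{gf}(a)=F'g(\phi_f(a))\cdot\phi_g(Ff\,a)$.
\item For each multicell $\alpha$ with sides $f,g$ and each composable tuple
  $(u_1,\dots,u_n)$ from $a$ to $b$,
\begin{equation}\label{eq:laxmap}
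\phi_f(a)\cdot\phi(F\alpha(u_1,\dots,u_n))
  =F'\alpha(\phi u_1,\dots,\phi u_n)\cdot\phi_g(b).
\end{equation}
\end{itemize}
The map is \define{pseudo} if its comparisons are invertible and \define{strict}
if they are identities. A \define{modulation} $\mu$ from $\phi$ to $\psi$ is a
family of morphisms $\mu(a)\colon\phi a\to\psi a$ such that
\[
\phi(u)\cdot\mu(b)=\mu(a)\cdot\psi(u)
\qquad\text{and}\qquad
\phi_f(a)\cdot\mu(Ff\,a)=F'f(\mu(a))\cdot\psi_f(a)
\]
for all elements $u$ from $a$ to $b$ and all arrows $f$.
\end{definition}

For genuine theories, these are the cartesian lax transformations and the
modulations of \cite[\S\S7--8]{lp}, written in elements. We obtain 2-categories
$\Mod(\WW)$, $\Mod_\ps(\WW)$, and $\Mod_\ell(\WW)$ of models with strict,
pseudo, and lax maps. Maps of models are strict unless we say otherwise.

\section{Acyclic 2-monads}\label{sec:acyclic}

Many-sorted Lawvere theories give monads on categories of sorted sets. The
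analogue of a sorted set for a double theory is a family of categories and
profunctors.

\begin{definition}[Signature and structure]
A \define{signature} $\Sigma$ consists of a set of \define{object sorts} and a
set of \define{proarrow sorts}. Each proarrow sort has two finite lists of
object sorts as its source and target. For each object sort $s$ there is a
distinguished proarrow sort $\hom_s$ from $s$ to $s$. The remaining proarrow
sorts are \define{proper}.

A \define{structure} $A$ consists of a small category $A_s$ for each object sort
and a profunctor
\[
A_p\colon A_{s_1}\times\dots\times A_{s_k}\proto A_{t_1}\times\dots\times A_{t_l}
\]
for each proarrow sort $p$ from $(s_i)$ to $(t_j)$, where $A_{\hom_s}$ is the
hom-profunctor of $A_s$. A \define{map} of structures consists of functors and
of profunctor maps over them. A \define{2-cell} $\mu\colon\phi\Rightarrow\psi$
is a family of morphisms $\mu(a)\colon\phi a\to\psi a$ such that
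$\phi(u)\cdot\mu(b)=\mu(a)\cdot\psi(u)$ for each element $u\in A_p(a,b)$, where
$\mu$ is applied to tuples componentwise. The resulting 2-category is denoted
$\Str_\Sigma$, or simply $\Str$.
\end{definition}

When there is one object sort and no proper sort, $\Str$ is $\Cat$. The reader
interested only in 2-monads on $\Cat$ can assume this throughout. A map of
structures, or of models, is \define{bijective on objects} if it is so at every
object sort, or at every object of the theory.

\begin{definition}[Acyclic graph]
A \define{graph} $G$ consists of a finite sorted set $V_G$ of vertices and a
finite set of edges. Each edge has a proarrow sort, together with lists of
source and target vertices of the appropriate sorts. Write $e\prec e'$ if some
target of $e$ is a source of $e'$. The graph is \define{acyclic} if the relation
$\prec$ has no cycles, including cycles of length one.
\end{definition}

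We identify a graph with the free structure that it generates. The morphisms of
this structure are the paths of hom-edges. An element of a proper sort is an
edge of that sort, together with a path into each of its sources and a path out
of each of its targets. A map $G\to A$ is a labeling of the vertices and edges
of $G$ by objects and elements of $A$. Finite sorted sets are regarded as graphs
without edges.

Let $\Acy$ be the full subcategory of $\Str$ on the acyclic graphs. Its
morphisms may thus send a hom-edge to an arbitrary path, including an identity.

\begin{definition}[Acyclic 2-monad]\label{def:acyclic}
A 2-monad $T$ on $\Str$ is \define{acyclic} if it preserves maps that are
bijective on objects and if, for every structure $A$, the cocone
\[
(Tw\colon TG\to TA)_{(w\colon G\to A)\in\Acy/A}
\]
is a colimit on the set of objects of each sort and on the set of elements of
each sort.
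\end{definition}

The second condition says that the functors $\Str\to\Set$ sending $A$ to the
objects, or the elements, of $TA$ of a given sort are left Kan extended from
$\Acy$. Equivalently, they are colimits of representable functors $\Str(G,-)$
with $G$ acyclic. We will see in Corollary~\ref{cor:kan} that the colimit can
equally be taken in $\Str$.

The identity 2-monad is acyclic, since objects are represented by a single
vertex and elements by a single edge with distinct endpoints. Moreover, every
identity, composite, and action in a structure $A$ is the image of one in an
acyclic graph. Hence
\begin{equation}\label{eq:density}
A\cong\colim_{(G\to A)\in\Acy/A}G \qquad\text{in }\Str.
\end{equation}

\section{The 2-monad of a double theory}\label{sec:necessity}

We begin with the passage from theories to 2-monads. Let $\WW$ be a cartesian
virtual double theory. An \define{interpretation} of $\Sigma$ in $\WW$ chooses
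an object $x_s$ for each object sort and a proarrow
$m_p\colon\prod x_{s_i}\proto\prod x_{t_j}$ for each proarrow sort, with
$m_{\hom_s}=\id_{x_s}$. Evaluating models at these choices gives a forgetful
2-functor
\[
U\colon\Mod(\WW)\to\Str.
\]
Every theory has a \define{tautological} interpretation, whose signature has a
sort for each object and each proarrow of the theory.

\begin{proposition}[Free models]\label{prop:free}
The 2-functor $U$ has a left 2-adjoint $L$, which preserves maps that are
bijective on objects. For the tautological interpretation, $U$ is 2-monadic.
\end{proposition}
\begin{proof}
The underlying categories of $\Mod(\WW)$ and $\Str$ are categories of models of
finite limit sketches. The functor $U$ preserves limits and filtered colimits,
which are computed on underlying sets. It therefore has an ordinary left adjoint
$L$ \cite[Theorem 1.66]{ar}.

For a model $F$, let $F^{\mathbf 2}$ have the morphisms of $F$ as its objects.
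Its elements from $\mu$ to $\nu$ are the pairs $(u,u')$ with
$u\cdot\nu=\mu\cdot u'$. Multicells act on these pairs componentwise by
\eqref{eq:equivariance}, so $F^{\mathbf 2}$ is a model. Maps into it are the
same as modulations between maps into $F$. The same construction classifies
2-cells in $\Str$, and $U$ preserves it. Hence the adjunction is a 2-adjunction.

The functor taking a model to its objects, a product-preserving functor
$\WW_0\to\Set$, has a right adjoint. This right adjoint gives the model with
exactly one element between any two objects. The functor taking a structure to
its sorted set of objects has a right adjoint defined in the same way, and $U$
commutes with these right adjoints. Passing to left adjoints shows that
$\ob LA$ is, naturally in $A$, the free $\WW_0$-algebra on $\ob A$. Thus $L$
preserves maps that are bijective on objects.

Finally, take the tautological interpretation. Suppose that
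$F_1\rightrightarrows F_2$ is a pair of maps whose image under $U$ has a split
coequalizer $Q$. Split coequalizers are absolute, so the objects, elements, and
composable tuples of $Q$ form the coequalizers of those of $F_1$ and $F_2$. The
actions of arrows and multicells therefore descend uniquely to $Q$, satisfy the
same equations, and induce the given categories and profunctors. The product
comparisons of $Q$ are coequalizers of bijections, hence are bijections. So $Q$
is a model and is the coequalizer in $\Mod(\WW)$. By Beck's theorem, $U$ is
monadic. The comparison 2-functor preserves $(-)^{\mathbf 2}$, so it is also
bijective on 2-cells.
\end{proof}

We call $UL$ the 2-monad \define{induced} by the interpretation. Colimits of
models are not usually computed on underlying sets, even when they are sifted,
because identifying objects creates new composable tuples. The next result shows
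that the colimits in Definition~\ref{def:acyclic} are an exception.

\begin{proposition}[Splicing]\label{prop:splice}
Let $H\colon\Str\to\Mod(\WW)$ be a 2-functor that preserves maps that are
bijective on objects. For any structure $A$, the colimit of the models $HG$ over
$(G\to A)\in\Acy/A$ is computed pointwise on objects and on elements.
\end{proposition}
\begin{proof}
Put $Xy=\colim(HG)y$ and $Xm=\colim(HG)m$. We claim that, for every composable
sequence of $k\ge1$ proarrows, the canonical function
\[
c\colon\colim\,(HG)(m_1,\dots,m_k)\longrightarrow X(m_1,\dots,m_k)
\]
is bijective. Granting this, the multicells act on $X$ and satisfy the required
equations, and a cocone of maps of models induces a map of models out of $X$.
The category $\Acy/A$ has finite coproducts, so colimits over it commute with
finite products of sets. Hence $X$ is a model and is the colimit.

To prove the claim, define an \emph{enclosure} of $w\colon G\to A$ to be a
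factorization $V_G\xrightarrow{\sigma}W\to\ob A$ of its vertex map through a
finite sorted set. Let $G^W$ be obtained from $G$ by adjoining two copies $W^-$
and $W^+$ of $W$ and, for each vertex $v$, two hom-edges
\[
\sigma(v)^-\longrightarrow v\longrightarrow\sigma(v)^+ .
\]
This graph is acyclic. It maps to $A$, with the new edges sent to identities.
The two families of new edges are 2-cells $\lambda$ and $\rho$ between maps
$V_G\to G^W$. Now $HG$ has the same objects as $HV_G$. So for an element $u$ of
$HG$ with endpoints $a$ and $b$, we can form the element
\[
u^W=H\lambda(a)\cdot u\cdot H\rho(b)
\]
of $HG^W$. Its source is the copy of $H\sigma(a)$ over $W^-$, and its target is
the copy of $H\sigma(b)$ over $W^+$. The construction is natural in compatible
pairs of maps $G\to G'$ and $W\to W'$ over $A$.

Suppose given elements $u_i\in(HG_i)m_i$, for $1\le i\le k$, and enclosures of
the $G_i$ in a common set $W$. Suppose also that the target of $u_i$ and the
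source of $u_{i+1}$ have the same image in $HW$. Glue the graphs
$G_1^W,\dots,G_k^W$ in sequence, identifying each $W^+$ with the following
$W^-$. The result is an acyclic graph over $A$, over which the elements $u_i^W$
are composable. Call this tuple the \emph{splice} of the $u_i$.

Now take a composable tuple in $X$ and choose representatives $u_i$. Each
identification in a colimit of sets is witnessed by a finite zigzag, and this
involves only finitely many objects of $A$. So the splice is defined for all
sufficiently large finite subsets $W\subseteq\ob A$. By naturality, its class in
the domain of $c$ is unchanged when $W$ is enlarged. It is also unchanged when a
representative is moved along a map of graphs enclosed in $W$. Splicing thus
gives a well-defined function $d$ in the direction opposite to $c$.

Let $(u_1,\dots,u_k)$ be composable in a single $HG$, and form its splice using
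the enclosure $W=V_G$. The glued graph folds onto $G$ by collapsing the new
edges, and this map carries the splice to $(u_1,\dots,u_k)$. The glued graph
also maps to the one formed from any large subset of $\ob A$, carrying splice to
splice. Hence $dc=1$. The case $k=1$ says that $u^W$ and $u$ have the same class
in $X$, and this gives $cd=1$ for every $k$.
\end{proof}

\begin{theorem}[Acyclicity]\label{thm:necessity}
The 2-monad induced by any interpretation in a cartesian virtual double theory
is acyclic.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:free}, both $L$ and $UL$ preserve maps that are
bijective on objects. Applying the left adjoint $L$ to \eqref{eq:density} gives
$LA\cong\colim LG$, and this colimit is pointwise by
Proposition~\ref{prop:splice}.
\end{proof}

\section{The double theory of a 2-monad}\label{sec:sufficiency}

We now construct theories from a 2-monad. Throughout this section, $T$ is a
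2-monad on $\Str$ that preserves maps that are bijective on objects, and $B$
ranges over its algebras.

For a finite sorted set $V$, let $B^V$ be the product of the categories of $B$
indexed by $V$. An \define{arrow} $f\colon V\to W$ is a map of structures
$W\to TV$. Arrows compose as in the opposite of the Kleisli category. Each arrow
acts by a functor $f_B\colon B^V\to B^W$, 2-naturally in $B$. A sort-preserving
function $\sigma\colon W\to V$ gives a \define{structural} arrow
$\sigma^*\colon V\to W$.

\begin{definition}[Layered graph]
A \define{step} $S\colon V\proto W$ is a finite set of edges having their
sources in $V$ and their targets in $W$. It determines the profunctor
$B^S\colon B^V\proto B^W$ given by
\[
B^S(a,b)=\prod_{e\in S}B_{\mathrm{sort}(e)}
  \bigl(a|_{\mathrm{src}(e)},\,b|_{\mathrm{tgt}(e)}\bigr).
\]
The \define{idle step} on $V$ has one hom-edge from $v$ to $v$ for each
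$v\in V$, and it determines the hom-profunctor.

A \define{layered graph} $\bS=(S_1,\dots,S_n)$ is a sequence of $n\ge0$ steps
$S_i\colon V_{i-1}\proto V_i$, with \define{layers} $V_0,\dots,V_n$. It
determines the profunctor $B^{\bS}=B^{S_1}\odot\dots\odot B^{S_n}$, which is the
hom-profunctor if $n=0$. It also determines an acyclic graph $|\bS|$, whose
vertex set is the disjoint union of the layers.
\end{definition}

For $n\ge1$, an element of $B^{\bS}$ is a map $|\bS|\to B$, taken up to sliding
morphisms across the inner layers. The profunctors $B^S$ and $B^{\bS}$ make
sense for any structure $B$.

\begin{construction}[Theories of a 2-monad]\label{con:theory}
Let $\TT$ be the following strict double category. Its objects are the finite
lists of object sorts; we tacitly order any finite sorted set that we use as an
object. Its arrows are as above. Its proarrows are the layered graphs, composed
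by concatenation. A cell $\bS\to\bQ$ with sides $f$ and $g$ is a family of
profunctor maps
\[
B^{\bS}(a,b)\to B^{\bQ}(f_Ba,g_Bb),
\]
natural with respect to strict morphisms of algebras. Cells are composed as in
$\Prof$.

Products of objects are given by concatenation of lists. To form the product of
two layered graphs, pad the shorter with idle steps and take the disjoint union
step by step. Composition of profunctors commutes with products, so
$B^{\bS\times\bS'}\cong B^{\bS}\times B^{\bS'}$. This gives the universal
property of the product. The empty sequence on the empty list is terminal. The
comparisons between products and external composites or identities are
invertible in $\TT$, because they are invertible for each $B$. The cells form a
set by Lemma~\ref{lem:cells} below. Thus $\TT$ is a cartesian double theory.

Let $\VV\subseteq\TT$ be the full virtual double subcategory on the layered
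graphs with at most one step. It contains the units and is closed under
products, so it is a cartesian virtual double theory.

Interpret $\Sigma$ in both theories by sending an object sort to a singleton
list, and a proper sort to the step consisting of one edge with distinct
endpoints. For $\WW=\VV$ or $\WW=\TT$, evaluation defines a 2-functor
\[
E\colon T\Alg\to\Mod(\WW),\qquad EB(V)=\ob B^V,\qquad EB(\bS)=B^{\bS},
\]
and $UE$ is the forgetful 2-functor.
\end{construction}

Our goal is to show that $E(TG)$ is the free model on an acyclic graph $G$. We
first describe its elements. An \define{operation} of \define{arity} $G$ and
\define{type} $\bQ\colon X\proto Y$ is an element $\omega$ of $(TG)^{\bQ}$.
Since $TG$ and $TV_G$ have the same objects, the endpoints of $\omega$ are
arrows $f\colon V_G\to X$ and $g\colon V_G\to Y$, which we call its
\define{sides}.

A map $w\colon G\to B$ extends to a morphism of algebras $TG\to B$, which
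carries $\omega$ to an element
\[
\omega_B(w)\in B^{\bQ}(f_Bw,g_Bw).
\]
Here $w$ also denotes its restriction to vertices. By the Yoneda lemma,
operations are the same as such families natural in $B$. A map
$\pi\colon G\to G'$ sends $\omega$ to the operation $\pi_*\omega$ with
$(\pi_*\omega)_B(w)=\omega_B(w\pi)$.

A 2-cell $\mu\colon w\Rightarrow w'$ between maps $G\to B$ extends to a 2-cell
between maps $TG\to B$. The defining equation of a 2-cell passes from edges to
layered graphs, so
\begin{equation}\label{eq:para}
\omega_B(w)\cdot g_B(\mu)=f_B(\mu)\cdot\omega_B(w').
\end{equation}
This is a form of strong dinaturality \cite{mulry}.

\begin{lemma}[Cells as operations]\label{lem:cells}
Let $\bS$ have layers $V_0,\dots,V_n$. Cells $\bS\to\bQ$ with sides $f$ and $g$
are the same as operations of arity $|\bS|$ and type $\bQ$ whose sides are $f$
applied to $V_0$ and $g$ applied to $V_n$.
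\end{lemma}
\begin{proof}
A cell is a natural family of functions defined on the maps $|\bS|\to B$. It is
required to respect sliding across the inner layers and the actions at the outer
layers. These requirements are the instances of \eqref{eq:para} in which $\mu$
is an identity outside a single layer, so they hold automatically. For $n=0$, a
cell out of the hom-profunctor is a natural family defined on the objects of
$B^{V_0}$, and naturality in these objects is again \eqref{eq:para}.
\end{proof}

For the rest of the section, let $\WW$ be either $\VV$ or $\TT$, let $F$ be a
model of $\WW$, and put $A=UF$. We do not yet know that $A$ is an algebra.
Because $F$ preserves products, we may identify the category $FV$ with $A^V$.
The next lemma extends this identification to steps. It is an instance of
Shulman's observation that lax functors preserve restrictions
\cite[Proposition 6.4]{shulman}.

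\begin{lemma}[Values at steps]\label{lem:steps}
For each step $S$, the cells that select the edges of $S$ induce an isomorphism
of profunctors $FS\cong A^S$, natural in $F$.
\end{lemma}
\begin{proof}
Let $S\colon V\proto W$. Let $P\colon V'\proto W'$ be the product, over the
edges of $S$, of the proarrows interpreting their sorts. The endpoints of the
edges give functions $\sigma\colon V'\to V$ and $\tau\colon W'\to W$. The
selection cells combine into a cell $\res\colon S\to P$ with sides $\sigma^*$
and $\tau^*$. We must show that
\[
F\res\colon FS(a,b)\to FP(a\sigma,b\tau)=A^S(a,b)
\]
is bijective.

Let $C\colon V\proto V'$ have a hom-edge $\sigma(v')\to v'$ for each $v'\in V'$,
and let $C'\colon W'\proto W$ have a hom-edge $w'\to\tau(w')$ for each
$w'\in W'$. Choosing identity morphisms gives nullary cells $\ext$ into $C$ and
$\ext'$ into $C'$. Acting on both sides gives a ternary cell
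$\kappa\colon(C,P,C')\to S$. We claim that the inverse of $F\res$ is
\[
u\mapsto F\kappa(F\ext(a),u,F\ext'(b)).
\]
Equations between cells can be checked in algebras. On the one hand,
$\kappa\circ(\ext,\res,\ext')=1_S$. On the other hand, $\res\circ\kappa$ is the
action cell $(\id,P,\id)\to P$ precomposed with the selection cells $C\to\id$
and $C'\to\id$, and these carry $\ext$ and $\ext'$ to whiskered unit cells.
Applying $F$ to these equations proves the claim.
\end{proof}

A map $z\colon|\bS|\to A$ can now be regarded as a composable tuple in
$F(S_1,\dots,S_n)$. If $q$ is a proarrow of $\WW$, then a cell
$\alpha\colon\bS\to q$ of $\TT$ is also a multicell $(S_1,\dots,S_n)\to q$ of
$\WW$. We write
\[
\alpha[z]=F\alpha(z)\in Fq
\]
for its value at this tuple.

Let $\bR$ and $\bS$ be layered graphs with $k$ and $n$ steps. A map
$\pi\colon|\bR|\to|\bS|$ is \define{layered} if there are integers
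$0=\theta_0\le\dots\le\theta_k=n$ with two properties. First, $\pi$ sends layer
$i$ into layer $\theta_i$. Second, $\pi$ sends each edge of $R_i$ to an element
built from edges in the steps $S_j$ with $\theta_{i-1}<j\le\theta_i$.

\begin{lemma}[Layered substitution]\label{lem:layered}
If $\pi\colon|\bR|\to|\bS|$ is layered and $\alpha\colon\bR\to q$ is a cell,
then $\pi_*\alpha$ is a cell $\bS\to q$, and
$(\pi_*\alpha)[z]=\alpha[z\pi]$ for all $z\colon|\bS|\to A$.
\end{lemma}
\begin{proof}
For $k=0$, the cell $\pi_*\alpha$ is $\alpha$ whiskered by a structural arrow,
and the claim is clear. For $k\ge1$, precomposition with $\pi$ defines
multicells $\pi_i\colon(S_{\theta_{i-1}+1},\dots,S_{\theta_i})\to R_i$ with
structural sides, and $\pi_*\alpha=\alpha\circ(\pi_1,\dots,\pi_k)$. It therefore
suffices to show that each $F\pi_i$ is precomposition with $\pi$.

By Lemma~\ref{lem:steps}, we may check this at one edge $e$ of $R_i$ at a time.
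If $\theta_{i-1}=\theta_i$, then $\pi(e)$ is an identity, and the multicell
computing it is a whiskered unit cell. Otherwise, $\pi(e)$ consists of one edge
from some step, acted on by tuples of hom-edges from the other steps in the
range. The multicell computing it is then an action cell
$(\id,\dots,\id,m_p,\id,\dots,\id)\to m_p$ precomposed with selection cells. The
model $F$ sends unit cells to the identities of $A$, action cells to the actions
of $A$, and selection cells to selections. In both cases it therefore computes
$z(\pi(e))$.
\end{proof}

To evaluate an arbitrary operation in $F$, we arrange its arity in layers.

\begin{definition}[Schedule]
A \define{schedule} of a graph $G$ is a list $\bE=(E_1,\dots,E_n)$ of $n\ge1$
possibly empty \define{blocks} that partition the edges, such that $e$ lies in
an earlier block than $e'$ whenever $e\prec e'$. The layered graph $G_{\bE}$ has
all of its layers equal to $V_G$. Its $j$th step is the disjoint union of $E_j$
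and the idle step. The map $r\colon|G_{\bE}|\to G$ identifies the layers and
sends the idle edges to identities.
\end{definition}

A graph has a schedule exactly when it is acyclic. We say that the vertices in
layer $j$ of $G_{\bE}$ have \define{time} $j$. Each edge of $G$ occurs exactly
once in $G_{\bE}$, and the remaining edges are idle. This has two consequences.
\begin{enumerate}[(a)]
\item An element of $|G_{\bE}|$ is determined by its endpoints and its image
  under $r$.
\item Suppose that times are prescribed for the endpoints of an element $u$ of
  $G$. If $u$ is an identity, it lifts along $r$ exactly when the time of its
  source is at most the time of its target. Otherwise, it lifts exactly when
  each source has time less than the block index of the first edge that it
  meets, and each target has time at least the block index of the last edge that
  it meets.
\end{enumerate}
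In particular, $r$ has a section. One is obtained by giving each vertex the
largest block index of an edge having it as a target, or time $0$ if there is no
such edge.

Let $\omega$ be an operation of arity $G$ and type $q$, with sides $f$ and $g$.
Let $\pi\colon G\to G'$ be a map in $\Acy$, let $\bE'$ be a schedule of $G'$,
and let $\ell\colon G\to|G'_{\bE'}|$ be a lift of $\pi$ along $r$. For each
vertex $v$, there is an idle path $\lambda_\ell(v)$ from the first layer to
$\ell(v)$ and an idle path $\rho_\ell(v)$ from $\ell(v)$ to the last layer. In
the algebra $T|G'_{\bE'}|$, form the operation
\begin{equation}\label{eq:extension}
f(\lambda_\ell)\cdot\ell_*\omega\cdot g(\rho_\ell).
\end{equation}
By Lemma~\ref{lem:cells}, it is a cell $G'_{\bE'}\to q$ with sides $f\pi^*$ and
$g\pi^*$.

\begin{lemma}[Independence of the lift]\label{lem:lift}
The cell \eqref{eq:extension} does not depend on $\ell$.
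\end{lemma}
\begin{proof}
By (a), a lift is determined by the times that it assigns to the vertices of
$G$. By (b), the pointwise maximum of the times of two lifts defines another
lift. We may therefore assume that we are comparing $\ell$ with a lift $\ell'$
whose times are no smaller. By (a), the idle paths from $\ell(v)$ to $\ell'(v)$
form a 2-cell $\mu\colon\ell\Rightarrow\ell'$. We have
$\lambda_{\ell'}=\lambda_\ell\cdot\mu$ and $\rho_\ell=\mu\cdot\rho_{\ell'}$, so
the two cells are equal by \eqref{eq:para}.
\end{proof}

When $\pi$ is the identity and the schedule is $\bE$, we denote the cell
\eqref{eq:extension} by $\omega_{\bE}$. It has the same sides as $\omega$, and
$r_*\omega_{\bE}=\omega$. For general $\pi$, choosing $\ell$ to be $\pi$
followed by a section of $r$ shows that the cell \eqref{eq:extension} is
$(\pi_*\omega)_{\bE'}$.

\begin{lemma}[Comparison of schedules]\label{lem:compare}
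Let $\pi\colon G\to G'$ be a map in $\Acy$. Let $\bE=(E_1,\dots,E_k)$ and
$\bE'=(E'_1,\dots,E'_n)$ be schedules of $G$ and $G'$, with folding maps $r$ and
$r'$. Suppose that there are integers $0=\theta_0\le\dots\le\theta_k=n$ such
that, for each $e\in E_i$, all edges occurring in $\pi(e)$ lie in blocks $E'_j$
with $\theta_{i-1}<j\le\theta_i$. Then, for every operation $\omega$ of arity
$G$ and every $w\colon G'\to A$,
\[
\omega_{\bE}[w\pi r]=(\pi_*\omega)_{\bE'}[wr'].
\]
\end{lemma}
\begin{proof}
Define $\tilde\pi\colon|G_{\bE}|\to|G'_{\bE'}|$ as follows. It sends the vertex
$v$ at time $i$ to $\pi(v)$ at time $\theta_i$, and it sends idle edges to idle
paths. It sends $e\in E_i$ to the lift of $\pi(e)$ with sources at time
$\theta_{i-1}$ and targets at time $\theta_i$, which exists by (b). This map is
layered, and $r'\tilde\pi=\pi r$.

If $\ell$ is a section of $r$, then $\tilde\pi\ell$ is a lift of $\pi$. The map
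$\tilde\pi$ carries $\lambda_\ell$ and $\rho_\ell$ to $\lambda_{\tilde\pi\ell}$
and $\rho_{\tilde\pi\ell}$. Hence
$\tilde\pi_*\omega_{\bE}=(\pi_*\omega)_{\bE'}$ by Lemma~\ref{lem:lift}. Now
apply Lemma~\ref{lem:layered} with $z=wr'$.
\end{proof}

We can now prove that every operation has a well-behaved value in every model.

\begin{theorem}[Coherence]\label{thm:coherence}
Let $\omega$ be an operation of acyclic arity $G$ whose type is a proarrow of
$\WW$, and let $w\colon G\to A$. Then the element
\[
\omega^F(w)=\omega_{\bE}[wr]
\]
does not depend on the schedule $\bE$. Moreover:
\begin{enumerate}[(i)]
\item For every $\pi\colon G\to G'$ in $\Acy$ and $w'\colon G'\to A$, we have
  $(\pi_*\omega)^F(w')=\omega^F(w'\pi)$.
\item If $\alpha\colon\bS\to q$ is a cell, regarded as an operation, then
  $\alpha^F(z)=\alpha[z]$.
\item If $\beta$ is a multicell of $\WW$ and $(\omega_1,\dots,\omega_k)$ is a
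  composable tuple in $E(TG)$ to which it applies, then
\[
\bigl(\beta(\omega_1,\dots,\omega_k)\bigr)^F(w)
  =F\beta\bigl(\omega_1^F(w),\dots,\omega_k^F(w)\bigr).
\]
  For $k=0$, the tuple is an arrow $f$ out of $V_G$, and the right-hand side
  means $F\beta(Ff\,w)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If one schedule is obtained from another by merging two adjacent blocks, then
they give the same value, by Lemma~\ref{lem:compare} with $\pi=1$. By splitting
blocks and absorbing empty ones, any schedule can be changed into a linear
ordering of the edges, or into a single empty block if there are no edges. Any
two linear extensions of a finite partial order are joined by a sequence of
transpositions of adjacent incomparable elements. The two orderings on either
side of such a transposition refine the schedule in which the transposed edges
share a block. This proves independence of the schedule.

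(i) We factor $\pi$ as $G\to G_1\to G'$. To obtain $G_1$, replace each edge $e$
of $G$ that is not sent to an identity by a fresh copy of the element $\pi(e)$.
Thus a hom-edge is replaced by a path with new inner vertices. A proper edge is
replaced by a new edge, joined to the old endpoints by new paths of the lengths
occurring in $\pi(e)$. The map $G_1\to G'$ sends each edge to an edge or to an
identity.

Choose a schedule of $G$ with at most one edge in each block, and replace each
block $\{e\}$ by a schedule of the edges replacing $e$. The result is a schedule
of $G_1$. Indeed, edges from the replacements of distinct edges $e$ and $e'$ can
be related by $\prec$ only through an old vertex, and then $e\prec e'$. So $G_1$
is acyclic, and Lemma~\ref{lem:compare} proves (i) for $G\to G_1$.

It remains to treat a map $\pi$ sending each edge to an edge or to an identity.
Choose a schedule $\bE'$ of $G'$ and a section of $r'$, and let $t(v')$ be the
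time that the section gives to a vertex $v'$. Place an edge $e$ of $G$ in block
$j$ if $\pi(e)\in E'_j$. Place each edge sent to the identity of $v'$ in a new
block of its own, after block $t(v')$ and before block $t(v')+1$. Order the new
blocks in each such gap compatibly with $\prec$.

An edge of $G'$ with target $v'$ lies in a block of index at most $t(v')$, and
an edge with source $v'$ lies in a block of greater index. So we have defined a
schedule of $G$. It satisfies the hypothesis of Lemma~\ref{lem:compare}, with
$\theta_{i-1}=\theta_i$ at each new block. This proves (i).

(ii) If $\bS$ has at least one step, then its steps form a schedule $\bE$ of
$G=|\bS|$. The section $\ell$ that sends each vertex to the time of its own
layer is a layered map $|\bS|\to|G_{\bE}|$. The paths $\lambda_\ell$ are trivial
on the first layer of $\bS$, and the paths $\rho_\ell$ are trivial on the last.
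Hence $\alpha_{\bE}=\ell_*\alpha$, and Lemma~\ref{lem:layered} gives
$\alpha^F(z)=\alpha[zr\ell]=\alpha[z]$.

If $\bS$ has no steps, take a single empty block. Then $r$ is layered and
$r_*\alpha_{\bE}=\alpha$, so Lemma~\ref{lem:layered} gives
$\alpha[z]=\alpha_{\bE}[zr]$.

(iii) Fix a schedule $\bE$ of $G$. Let $\bS$ be the concatenation of $k$ copies
of $G_{\bE}$, and let $\tilde r\colon|\bS|\to G$ be $r$ on each copy. The cells
$(\omega_j)_{\bE}$ have the same sides as the $\omega_j$, so we can form the
cell
\[
\gamma=\beta\circ\bigl((\omega_1)_{\bE},\dots,(\omega_k)_{\bE}\bigr)
\]
with domain $\bS$. For $k=0$, let $\bS$ be the empty sequence on $V_G$ and let
$\gamma$ be $\beta$ whiskered by $f$. Evaluating in algebras shows that
$\tilde r_*\gamma=\beta(\omega_1,\dots,\omega_k)$. By (i), (ii), and the
functoriality of $F$,
\[
(\tilde r_*\gamma)^F(w)=\gamma^F(w\tilde r)=\gamma[w\tilde r]
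  =F\beta\bigl(\omega_1^F(w),\dots,\omega_k^F(w)\bigr).\qedhere
\]
\end{proof}

\begin{corollary}[Free models on acyclic graphs]\label{cor:freeacyclic}
For each acyclic graph $G$, the unit $\eta\colon G\to TG$ exhibits $E(TG)$ as
the free model of $\WW$ on $G$.
\end{corollary}
\begin{proof}
Let $w\colon G\to UF$. The objects of $E(TG)$ are the arrows $f$ out of $V_G$,
and its elements are the operations of arity $G$. Define
\[
\hat w(f)=Ff(w),\qquad\hat w(\omega)=\omega^F(w).
\]
These functions preserve endpoints and commute with arrows. They commute with
multicells by Theorem~\ref{thm:coherence}(iii). Hence $\hat w$ is a map of
models $E(TG)\to F$.

The map $\hat w$ agrees with $w$ on vertices, since these correspond to
projections. An edge $e$ of $G$, regarded as an operation, is $\pi_*\iota$,
where $\pi$ is the map from a one-edge step that picks out $e$ and $\iota$ is
the selection cell of that step. So $\hat w(e)=w(e)$ by parts (i) and (ii) of
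the theorem.

For uniqueness, note that in the model $E(TG)$ we have $f=f_{TG}(\eta)$ and
$\omega=\omega_{\bE}[\eta r]$. By the naturality in Lemma~\ref{lem:steps}, any
map of models extending $w$ sends these to $Ff(w)$ and $\omega_{\bE}[wr]$.
\end{proof}

\section{2-categories of models}\label{sec:main}

The two preceding sections combine to identify the 2-monads of double theories.

\begin{theorem}[Monads of double theories]\label{thm:main}
For a signature $\Sigma$ and a 2-monad $T$ on $\Str_\Sigma$, the following are
equivalent.
\begin{enumerate}[(i),noitemsep]
\item $T$ is acyclic.
\item $T$ is isomorphic to the 2-monad induced by an interpretation of $\Sigma$
  in a cartesian double theory.
\item $T$ is isomorphic to the 2-monad induced by an interpretation of $\Sigma$
  in a cartesian virtual double theory.
\item There is an interpretation of $\Sigma$ in a cartesian virtual double
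  theory whose 2-category of models is 2-equivalent to $T\Alg$ over
  $\Str_\Sigma$.
\end{enumerate}
When these hold, the theories of Construction~\ref{con:theory} have the
following properties. The 2-functor $E\colon T\Alg\to\Mod(\VV)$ is a
2-equivalence. The 2-functor $E\colon T\Alg\to\Mod(\TT)$ is 2-fully faithful and
has a right 2-adjoint, and its essential image consists of the models that are
pseudo in $\Prof$.
\end{theorem}
\begin{proof}
Each of (ii) and (iv) implies (iii), and (iii) implies (i) by
Theorem~\ref{thm:necessity}. Suppose now that $T$ is acyclic. Let $\WW$ be $\VV$
or $\TT$, and let $T'=UL$ be the induced 2-monad.

Since $E$ lies over $\Str$, it determines a morphism of 2-monads
$\chi\colon T'\to T$. The component $\chi_A$ is obtained by applying $U$ to the
map $LA\to E(TA)$ that extends the unit. By Corollary~\ref{cor:freeacyclic},
$\chi$ is invertible at acyclic graphs. Both 2-monads are acyclic, so every
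$\chi_A$ is bijective on objects and on elements, hence is invertible. This
proves (ii). Identifying $T'$ with $T$, we obtain a comparison 2-functor
$R\colon\Mod(\WW)\to T\Alg$ over $\Str$ such that $RE=1$.

For a model $F$ with $A=UF$, define a family of functions
$\varepsilon_F\colon ERF\to F$ as follows. At objects, units, and single steps,
use the identifications $A^V\cong FV$ and $A^S\cong FS$. When $\WW=\TT$ and
$\bS$ has several steps, use the iterated laxator
\[
A^{\bS}\cong FS_1\odot\dots\odot FS_n\to F\bS.
\]
These functions are natural in $F$, and they are identities when $F=EB$.

We must check that $\varepsilon_F$ commutes with arrows and multicells. For any
$w\colon G\to A$ with $G$ acyclic, naturality gives
\[
\varepsilon_F\circ ER\hat w=\hat w\circ\varepsilon_{E(TG)}=\hat w,
\]
and both $\hat w$ and $ER\hat w$ are maps of models. Every object of $ERF$ is in
the image of some $ER\hat w$. Every composable tuple of $ERF$ is the image of a
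composable tuple under some $ER\hat w$: take $G$ to be the concatenation of the
layered graphs concerned, with units replaced by idle steps. It follows that
$\varepsilon_F$ is a map of models.

The transformation $\varepsilon$ is 2-natural because modulations are determined
by their components at objects. Since $R\varepsilon$ and $\varepsilon E$ are
identities, $\varepsilon$ is the counit of a 2-adjunction $E\dashv R$ with
identity unit. Hence $E$ is 2-fully faithful, and its essential image consists
of the models $F$ for which $\varepsilon_F$ is invertible. For $\WW=\VV$ this is
every model, which proves (iv). For $\WW=\TT$, the map $\varepsilon_F$ is
invertible exactly when $F$ is pseudo in $\Prof$.
\end{proof}

Applying the theorem to tautological interpretations removes the dependence on a
signature.

\begin{corollary}[Recognition of 2-categories of models]\label{cor:recognition}
A 2-category is 2-equivalent to $\Mod(\WW)$ for some cartesian virtual double
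theory $\WW$ if and only if it is 2-equivalent to $T\Alg$ for some signature
$\Sigma$ and some acyclic 2-monad $T$ on $\Str_\Sigma$. Every such 2-category is
2-equivalent to a coreflective full sub-2-category of the models of a genuine
cartesian double theory, namely the models that are pseudo in $\Prof$.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:free} with Theorem~\ref{thm:main}.
\end{proof}

We can also justify the description of acyclicity given in the introduction.

\begin{corollary}[Acyclicity as a Kan extension]\label{cor:kan}
Let $T$ be a 2-monad on $\Str$ that preserves maps that are bijective on
objects. Then $T$ is acyclic if and only if its underlying functor is the left
Kan extension of its restriction to $\Acy$.
\end{corollary}
\begin{proof}
Applying Theorem~\ref{thm:main} to the identity 2-monad shows that $\Str$ is
itself a 2-category of models. So Proposition~\ref{prop:splice} applies with
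$H=T$. It shows that the colimit of the $TG$ over $\Acy/A$, taken in $\Str$, is
computed on objects and elements. The comparison from this colimit to $TA$ is
therefore invertible exactly when the condition of Definition~\ref{def:acyclic}
holds at $A$.
\end{proof}

A doctrine is of interest largely through its weak morphisms, and these too are
recovered by the theories that we have constructed.

\begin{proposition}[Pseudo and lax morphisms]\label{prop:weak}
Let $T$ be acyclic and let $\WW$ be $\VV$ or $\TT$. Lax morphisms of
$T$-algebras $B\to C$ correspond bijectively to lax maps $EB\to EC$, and algebra
2-cells correspond bijectively to modulations. The correspondence preserves
composition and restricts to pseudo morphisms. In particular, $\Mod_\ps(\VV)$
and $\Mod_\ell(\VV)$ are 2-equivalent to the 2-categories of $T$-algebras with
pseudo and lax morphisms.
\end{proposition}
\begin{proof}
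A lax morphism $(B,\xi)\to(C,\zeta)$ is a map of structures $\phi$ together with
a 2-cell $\bar\phi\colon\zeta\circ T\phi\Rightarrow\phi\circ\xi$ satisfying a
unit axiom and a multiplication axiom. Given one, let $\phi$ act componentwise
on $B^V$ and $B^{\bS}$. For an arrow $f$ out of $V$ and a map $a\colon V\to B$,
put
\begin{equation}\label{eq:weak}
\phi_f(a)=\bar\phi(Ta(f)).
\end{equation}
The unit axiom says that $\phi_f$ is an identity for structural $f$. By
acyclicity, each object of $TTB$ is obtained from a map $a\colon V\to B$ and two
composable arrows $f$ and $g$. At such an object, the multiplication axiom is
the formula for $\phi_{gf}(a)$ in Definition~\ref{def:maps}. The defining
equation of the 2-cell $\bar\phi$, applied to the element $Tw(\omega)$, reads
\begin{equation}\label{eq:weaknat}
\phi_f(w)\cdot\phi(\omega_B(w))=\omega_C(\phi w)\cdot\phi_g(w).
\end{equation}
Taking for $\omega$ the operations given by multicells yields
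\eqref{eq:laxmap}. So we obtain a lax map.

Conversely, a lax map $EB\to EC$ has identity comparisons at projections, hence
at all structural arrows. Apply \eqref{eq:laxmap} to the unit and action cells,
the projection and selection cells, and the cells $(S_1,\dots,S_n)\to\bS$ when
$\WW=\TT$. This shows that the components of the lax map are those induced by a
map of structures $\phi$.

Now use \eqref{eq:weak} to define $\bar\phi$. It is well defined on the objects
of $TB$ by acyclicity, since $\phi_{f\sigma^*}(a)=\phi_f(a\sigma)$. Equation
\eqref{eq:laxmap} for the cell $\omega_{\bE}$ at the tuple $wr$ is
\eqref{eq:weaknat}. Every element of $TB$ has the form $Tw(\omega)$, so
$\bar\phi$ is a 2-cell. The unit and multiplication axioms hold by the
calculations above, and the two constructions are mutually inverse.

Finally, a modulation is determined by its components at singleton lists, which
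form a 2-cell of structures. The axiom for an algebra 2-cell, evaluated at
$Ta(f)$, is the second equation for a modulation. On both sides, a composite of
$\phi$ and $\psi$ has comparisons $\psi_f(\phi a)\cdot\psi(\phi_f(a))$. The
2-cell $\bar\phi$ is invertible exactly when all the $\phi_f(a)$ are.
\end{proof}

We now specialize to $\Cat$. A \define{lax double monad} on $\Span$ is a monad
on $\Span$ in the 2-category of double categories, lax functors, and natural
transformations. It is \define{finitary} if its underlying functors on sets and
on spans preserve filtered colimits. Lax functors act 2-functorially on category
objects \cite{cs}, so a lax double monad on $\Span$ induces a 2-monad on $\Cat$.

\begin{corollary}[Double monads]\label{cor:double-monads}
The 2-monad on $\Cat$ induced by a finitary lax double monad on $\Span$ is
acyclic, and hence is induced by a cartesian double theory.
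\end{corollary}
\begin{proof}
Let $M$ be the double monad and $T$ the induced 2-monad. For a category $C$, the
objects of $TC$ are $M(C_0)$, and its underlying span is
$M(C_0\leftarrow C_1\to C_0)$. So $T$ preserves bijective-on-objects functors. A
finitary functor from a locally finitely presentable category to $\Set$ is a
colimit of functors represented by finitely presentable objects. Hence $\ob TC$
is a colimit of sets $C_0^n$, and the set of morphisms of $TC$ is a colimit of
sets of maps from finite spans $S$ into $C_0\leftarrow C_1\to C_0$. A finite
span is a step, and such a map of spans is a functor $|S|\to C$. All of these
colimits are natural in $C$, so $T$ is acyclic.
\end{proof}

\begin{example}[Strongly finitary 2-monads]
The algebras of a strongly finitary 2-monad are the models of a finite product
2-theory \cite{kl}. Such a 2-theory is a cartesian double theory with only
identity proarrows \cite[\S8]{lp}. So strongly finitary 2-monads are acyclic.
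\end{example}

\begin{example}[Enrichment]
Applying a finitary commutative monad on $\Set$ to each fiber of a span gives a
finitary lax double monad. The algebras of the induced 2-monad are the
categories enriched in algebras of the given monad. Thus the 2-monad for
preadditive categories is acyclic. So is the 2-monad for preorders, obtained
from the monad sending a set to its image in the singleton. The latter 2-monad
is the identity on discrete categories but not on all categories, so it is not
strongly finitary.
\end{example}

\begin{example}[Groupoids]
Groupoids are both reflective and coreflective in $\Cat$, so the reflection
2-monad preserves colimits. It also preserves bijective-on-objects functors.
Hence it is acyclic, by \eqref{eq:density} and Corollary~\ref{cor:kan}. This may
seem surprising, since inversion reverses the direction of a morphism. In the
theory $\VV$, inversion is carried by the cell
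$(u,v,w)\mapsto u\cdot v^{-1}\cdot w$, whose domain is the step with edges
$a\to b$, $c\to b$, and $c\to d$.

This 2-monad is not strongly finitary, since it fixes discrete categories. Nor
does it come from a lax double monad on $\Span$. The two monoids with two
elements have isomorphic underlying spans, but their groupoid reflections have
different sizes.
\end{example}

\begin{example}[A doctrine that needs a cycle]
The categories in which every endomorphism is an identity are closed under
limits, filtered colimits, and passage to arrow categories. The reflection onto
them is therefore a finitary 2-monad. Its unit is a quotient that is the
identity on objects, so it preserves bijective-on-objects functors. It is the
identity on $\Acy$ but not on $\Cat$, so it is not acyclic. No cartesian double
theory induces it, whatever auxiliary objects and proarrows the theory may have.
\end{example}

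\section{Doctrines of limits}\label{sec:limits}

Theorem~\ref{thm:main} concerns models together with a forgetful 2-functor. To
show that a doctrine cannot be presented at all, we need a property of
2-categories of models that does not refer to the forgetful 2-functor and that
survives passage to pseudo maps.

Call a morphism $q$ in a 2-category \define{extremal} if every representably
fully faithful morphism through which $q$ factors up to isomorphism is an
equivalence. Call a morphism $p$ \define{cofaithful} if any two parallel 2-cells
that become equal after precomposition with $p$ are equal. We will use the
following property, which is invariant under biequivalence and under reversal of
2-cells.
\begin{itemize}
\item[$(*)$] For every extremal $q\colon X\to Z$ and every $e\colon Y\to Z$,
  there are morphisms $p'\colon P\to X$ and $p\colon P\to Y$ such that
  $qp'\cong ep$ and $p$ is cofaithful.
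\end{itemize}

\begin{lemma}[Stability of extremal maps]\label{lem:star}
For any cartesian virtual double theory $\WW$, both $\Mod(\WW)$ and
$\Mod_\ps(\WW)$ satisfy $(*)$.
\end{lemma}
\begin{proof}
We treat pseudo maps; the same argument applies to strict ones. Let $Z'x$
consist of the objects of $Zx$ isomorphic to one in the image of $q$, and let
$Z'$ contain all elements of $Z$ between such objects. These objects are closed
under the arrows of $\WW$ because $q$ is pseudo. They are compatible with
products because $q$ commutes with projections. So $Z'$ is a model. Its
inclusion into $Z$ is representably fully faithful, and $q$ factors through it.
The inclusion is therefore an equivalence. Evaluating at $x$ shows that each
functor $q\colon Xx\to Zx$ is essentially surjective.

Define $Px$ to be the set of triples $(a,b,\theta)$ with $a\in Xx$, $b\in Yx$,
and $\theta\colon qa\to eb$ an isomorphism. An element of $Pm$ from
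$(a,b,\theta)$ to $(a',b',\theta')$ is a pair of elements $(u,v)$ of $Xm$ and
$Ym$ with these endpoints such that $q(u)\cdot\theta'=\theta\cdot e(v)$. An
arrow $f$ acts by
\[
(a,b,\theta)\mapsto
  \bigl(Xf\,a,\;Yf\,b,\;q_f(a)^{-1}\cdot Zf(\theta)\cdot e_f(b)\bigr).
\]
This action is functorial by the first axiom in Definition~\ref{def:maps}.
Multicells act componentwise. They preserve the condition on $(u,v)$ by
\eqref{eq:laxmap} for $q$ and $e$, together with \eqref{eq:equivariance} in $Z$.
Products are preserved because the comparisons at projections are identities.

Thus $P$ is a model with strict projections $p'$ and $p$, and the isomorphisms
$\theta$ form an invertible modulation $qp'\cong ep$. Since $q$ is essentially
surjective, $p$ is surjective on objects. Modulations are determined by their
components at objects, so $p$ is cofaithful.
\end{proof}

For a set $\Phi$ of finite categories, let $\Cat_\Phi$ be the 2-category of
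small categories with limits of all shapes in $\Phi$, functors preserving these
limits, and natural transformations.

\begin{theorem}[Doctrines of finite limits]\label{thm:limits}
For a set $\Phi$ of finite categories, the following are equivalent.
\begin{enumerate}[(i),noitemsep]
\item $\Cat_\Phi$ is biequivalent to $\Mod_\ps(\WW)$ for some cartesian double
  theory $\WW$.
\item $\Cat_\Phi$ is biequivalent to $\Mod_\ps(\WW)$ or to $\Mod(\WW)$ for some
  cartesian virtual double theory $\WW$.
\item Every connected component of every category in $\Phi$ has an initial
  object.
\end{enumerate}
In particular, categories with finite limits are not the models of any cartesian
double theory. Neither are categories with pullbacks, categories with
equalizers, or categories in which idempotents split.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Assume (ii), so that $\Cat_\Phi$ satisfies $(*)$ by
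Lemma~\ref{lem:star}. Passing to opposite categories reverses only the 2-cells.
So $(*)$ also holds for the 2-category of small categories with colimits of the
shapes $J^\op$, for $J\in\Phi$. In what follows, ``closure'' means closure under
these colimits, and we replace essentially small categories by small ones.

Fix $J\in\Phi$ and put $K=J^\op$. Let $Z$ be the closure of the representables
in the category of presheaves on $K$. It contains the terminal presheaf, which
is the colimit of the Yoneda embedding. Let $X$ be the closure of the
representables in $\Set^{\ob K}$, and let $Y$ be the closure of a singleton in
$\Set$. The cocontinuous functors
\[
q\bigl((S_k)_k\bigr)=\coprod_k S_k\times K(-,k),
\qquad e(S)=\text{the constant presheaf at }S
\]
restrict to morphisms $q\colon X\to Z$ and $e\colon Y\to Z$.

The morphism $q$ is extremal. Indeed, $Y$ is the free cocompletion of a point
under the given colimits \cite[Theorem 5.35]{kelly}, so a representably fully
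faithful morphism into $Z$ is a fully faithful functor. Its essential image is
closed under the given colimits. If $q$ factors through it up to isomorphism,
then this image contains the representables, and so is all of $Z$.

Now take $p$ and $p'$ as in $(*)$. The two injections $S\to S+S$ define distinct
2-cells between morphisms from $Y$ to the category of finite sets, and they
agree at the empty set. Since $p$ is cofaithful, it must take a nonempty value
$S$. Because $qp'\cong ep$, the constant presheaf at $S$ is a coproduct of
representables.

The connected summands of this constant presheaf are the presheaves that are a
singleton on one component of $K$ and empty elsewhere, and each of these occurs.
Decompositions into connected presheaves are unique, so each of them is
representable. Hence every component of $K$ has a terminal object, which is
(iii).

Finally, assume (iii). The limit of a diagram of shape $J\in\Phi$ is then the
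product of its values at the initial objects of the components. Every family
indexed by the components arises from such a diagram. So $\Cat_\Phi$ is the
2-category of categories with $n$-ary products for all $n$ in some set $N$ of
natural numbers.

Let $\WW$ be the theory with only identity proarrows that is generated by an
object $x$ and a right adjoint to each diagonal $x\to x^n$, for $n\in N$. When
$N=\{0,2\}$, this is the theory of cartesian objects of \cite[\S6]{lp}. A model
is a category with chosen products. A pseudo map is a functor with invertible
comparisons at the right adjoints, compatible with the units and counits. This
compatibility holds exactly when the comparisons are inverse to the canonical
ones. So the pseudo maps are the product-preserving functors. The canonical
comparisons are natural in the functor, so every natural transformation between
such functors is a modulation. This proves (i).

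The last assertion follows because the shapes for pullbacks, equalizers, and
idempotents are finite and connected and have no initial object.
\end{proof}

\section{Conclusion}

A lax functor evaluates cells on chains of elements, and products allow several
chains to run side by side. We have shown that these two mechanisms together
reach exactly the acyclic diagrams. The 2-monads induced by cartesian double
theories are the acyclic ones, and the algebras of these 2-monads account for
all models of cartesian virtual double theories. Nontrivial proarrows thus give
a real gain over finite product 2-theories, as the examples of enrichment and of
groupoids show. The gain has two limits. A theory cannot build objects out of
morphisms, and it cannot impose a law that is visible only on cycles.

Several questions remain. For genuine theories we have determined the induced
2-monads and realized their algebras as a coreflective class of models. We have
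not determined for which acyclic 2-monads a genuine theory can be chosen so that
all of its models are algebras. We have also not characterized the virtual
theories that are recovered from their 2-monads by
Construction~\ref{con:theory}. Finally, our results concern span-valued models
and their 2-categories. It would be interesting to know how the correspondence
extends to other semantics and to modules between models.

\end{document}
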